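\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\BPP}{\mathsf{BPP}}
\newcommand{\PP}{\mathsf{PP}}
\newcommand{\UPP}{\mathsf{UPP}}
\newcommand{\xor}{\mathsf{XOR}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mon}{\mathrm{mon}_{\pm}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\sgn}{\mathrm{sgn}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Divided differences and the complexity of symmetric \textsf{XOR} functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of Chattopadhyay and Mande (2017) on symmetric Boolean
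functions. It rests on one inequality, proved by counting. If a function on $\{0,1\}^n$ has spectral norm
$W$, then its averages over Hamming levels of one parity in $[h,n-h]$ have $d$th divided differences
of magnitude at most $W/h^d$. By choosing the levels suitably we obtain the following.
\begin{itemize}
\item Their bounds on the approximate weight, signed monomial complexity and margin of every
symmetric function. The proof needs no lifting, no monomial projections and no theorem on
approximate degree.
\item With Forster's lemma, a $\UPP$ lower bound of $\Omega(k/\log(2n/k))$ for symmetric $\xor$
functions of odd-even degree $k$, and of $\Omega(n/m)$ for those of period $m$ other than constants
and parities. This contains their $\PP$ and $\UPP$ bounds for symmetric functions, and improves the
earlier general bound $\Omega(k/\log^5 n)$.
\end{itemize}
We also include brief proofs of their margin-discrepancy theorem and their separation of $\PP^{cc}$
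from $\UPP^{cc}$.
\end{abstract}

\section{Introduction}

Suppose Alice and Bob toss private coins and must compute a function correctly with probability at least
$1/2+\epsilon$ on every input. The bounded error model ($\BPP$) of Yao \cite{Yao79} fixes
$\epsilon$ to be a constant. The unbounded error model ($\UPP$) of Paturi and Simon \cite{PS86}
accepts any $\epsilon>0$. The weakly-unbounded error model ($\PP$) of Babai, Frankl and Simon
\cite{BFS86} also accepts any $\epsilon>0$, but charges $\log(1/\epsilon)$ on top of the
communication.

For an $\xor$ function $(F\circ\xor)(x,y)=F(x\oplus y)$, these costs are closely tied to representations of $F$ by
polynomials that have small weight or few monomials. Chattopadhyay and Mande \cite{CM17,CM17b}
proved lower bounds on such representations for all symmetric $F$. Their theorem
settled conjectures of Ada, Fawzi and Hatami \cite{AFH12} and of Zhang \cite{Zhang}, and a weak form
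of a conjecture of Zhang and Shi \cite{ZS09}.

We know of two earlier routes to results of this kind. Both reduce the question to a lower bound for
another function. Chattopadhyay and Mande construct an auxiliary symmetric function and bound its
approximate degree, by Paturi's theorem \cite{Pat92}, or its sign degree. They amplify this hardness
by the lift of Krause and Pudl\'ak \cite{KP97} and realize the lift as a monomial projection of $F$. Their
$\UPP$ bound for periodic $F$ has a separate proof, by exponential sums and an induction on the
period. The other route, taken by Ada, Fawzi and Kulkarni \cite{AFK17} and, for $\UPP$, by Hatami and
Qian \cite{HQ17}, embeds a symmetric \textsf{AND} function in $F\circ\xor$. It then invokes the
theorems of Razborov \cite{Raz03} and Sherstov \cite{She11}, and it gives weaker bounds on weight and
on monomial complexity.

Here we argue directly about a polynomial that represents $F$. Small weight forces its averages over the
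Hamming levels to have small divided differences, and all the lower bounds for symmetric functions can be
read off from this.

\subsection{Our Results}

Logarithms are to base 2, and $|x|$ is the Hamming weight of $x$.

\subsubsection{Polynomial complexity measures of symmetric functions}

Write $p:\{0,1\}^n\to\R$ as $p=\sum_S\widehat p(S)\chi_S$, where the \emph{monomials} are
$\chi_S(x)=(-1)^{\sum_{i\in S}x_i}$. The \emph{weight} of $p$ is $wt(p)=\sum_S|\widehat p(S)|$.

\begin{definition}
Let $f:\{0,1\}^n\to\{-1,1\}$. Its \emph{approximate weight} $wt_{1/3}(f)$ is the least weight of a $p$
with $|p-f|\le1/3$ everywhere. Its \emph{signed monomial complexity} $\mon(f)$ is the least number of
monomials in a $p$ with $pf>0$ everywhere. Its \emph{margin} is
$m(f)=\max_{wt(p)\le1}\min_xp(x)f(x)$.
\end{definition}

\begin{definition}
Let $F(x)=D(|x|)$ be symmetric, with values $\pm1$. A \emph{change} of $F$ is an $s\in\{1,\dots,n-1\}$ with
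$D(s-1)\ne D(s+1)$. The \emph{odd-even degree} $\deg_{oe}(F)$ is the number of changes. We write
$r(F)$ for the least integer $r\ge0$ such that $D(t)=D(t+2)$ whenever $r\le t<n-r$ and $t\le n-2$.
\end{definition}

The main theorem is the following, which is Theorem 1.4 of \cite{CM17} with explicit constants.

\begin{theorem}\label{thm:main}
Let $F:\{0,1\}^n\to\{-1,1\}$ be symmetric with $k=\deg_{oe}(F)\ge1$, and put
$K=k/(700\log(2n/k))$. Then
\begin{enumerate}
\item $\log wt_{1/3}(F)\ge r(F)/120$,
\item $\mon(F)\ge2^{K}$,
\item $m(F)\le2^{-K}$.
\end{enumerate}
\end{theorem}

\begin{remark}
The denominator is printed as $\log(n/k)$ in \cite{CM17}. The two forms agree up to a constant factor
when $k/n$ is bounded away from 1. For $k=n-o(n)$ the printed form has to be read as ours, since
then $k/\log(n/k)=\omega(n)$, whereas $\mon(F)\le2^n$ and $m(F)\ge2^{-n/2}$ always.
\end{remark}

Parts 1 and 2 supply the lower bounds conjectured in \cite{AFH12} and \cite{Zhang}. The corresponding
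upper bounds are already in those works.

\subsubsection{$\UPP$ complexity}

The proof of Parts 2 and 3 extends to the strongest of the three models.

\begin{theorem}\label{thm:upp}
Let $F(x)=D(|x|)$ be a symmetric function of $n$ variables with $k=\deg_{oe}(F)\ge1$.
\begin{enumerate}
\item $\UPP(F\circ\xor)=\Omega(k/\log(2n/k))$.
\item If $D$ has period $m$, then $\UPP(F\circ\xor)=\Omega(n/m)$.
\end{enumerate}
\end{theorem}

The hypothesis $k\ge1$ excludes only the constants, parity and its negation. Part 1 improves the bound
$\Omega(k/\log^5n)$ of \cite{HQ17,AFK17}. Part 2 implies Theorem 1.14 of \cite{CM17}, whose bound is
$\Omega\big(\frac{n-am}{jm}\big)-\frac{2j\log j}{m}$ for $m=j2^a$ with $j$ odd or equal to 4.

\subsubsection{$\PP$ and $\BPP$ complexity}

Theorem \ref{thm:main} gives the $\PP$ and $\BPP$ bounds of \cite{CM17} for symmetric functions at
once. Section \ref{sec:pp} records this. It also proves the two theorems of that paper that go beyond
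symmetric functions, namely the margin-discrepancy theorem and the $\PP$ lower bound for halfspaces.
The proofs of Theorems \ref{thm:main} and \ref{thm:upp} do not use that section.

\subsection{Proof outline}

Let $P(t)$ be the average of a polynomial $p$ over the inputs of Hamming weight $t$. A $d$th difference
of $P$ with step 2 can be computed on $h+d$ random pairs of coordinates. We switch $d$ of the pairs
between $00$ and $11$, and fill the other $h$ with $01$ or $10$ at random. A given monomial survives
for at most one of the $\binom{h+d}{d}$ choices of the switched pairs. This proves
Lemma \ref{lem:key}, the bound on divided differences.

For approximate weight, we apply the lemma to levels placed symmetrically around one change of $F$.
For the other measures, we apply it to levels on which $F$ alternates in sign. The terms of the divided
difference then have a common sign, so each of them is small. Thus $p$ is tiny, compared with its weight,
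on all the central levels of one parity. Large margin, few monomials and small sign rank each contradict this.

Several ingredients have precedents. Cancelling monomials by averaging over irrelevant variables is the
idea behind \cite{KP97}, and the gadget of \cite{CM17} also consists of one equal and one unequal
pair. The levels in Section \ref{sec:approx} are, up to scaling, the support of Bun and Thaler's dual
polynomial for Majority \cite{BT15}, which builds on \v Spalek \cite{Spa08}. Bounding sparsity
through the largest Fourier coefficient goes back to Bruck \cite{Bru90}. Lemma \ref{lem:small} takes the
place of the smooth dual distributions of \cite{She11,RS10}. Bun and Juvekar \cite{BJ26} recently used a
similar plan on the sphere, for intersections of halfspaces: symmetrize, bound the derivatives, deduce
smallness near the centre, and apply Forster's method. The selection of a scale in Lemma
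\ref{lem:scale} follows \cite{CM17}. To our knowledge, Lemma \ref{lem:key} and the bounds of
Theorem \ref{thm:upp} are new.

\section{Preliminaries}

Expectations are over the uniform distribution unless stated otherwise.

\subsection{Communication complexity}

Let $R_\epsilon(G)$ be the least cost of a private coin protocol that computes $G$ with advantage $\epsilon$. Then
$\UPP(G)=\min_{\epsilon>0}R_\epsilon(G)$ and $\PP(G)=\min_{\epsilon>0}(R_\epsilon(G)+\log(1/\epsilon))$.
The \emph{sign rank} $sr(G)$ is the least rank of a real matrix whose entries have the signs $G(x,y)$.
Paturi and Simon \cite{PS86} proved that $\UPP(G)=\log sr(G)\pm O(1)$.

\subsection{Polynomials}

Every $p$ satisfies $|p(x)|\le wt(p)$ and $|\widehat p(S)|\le\E|p|$. Fixing or negating variables of $f$
does not increase $wt_{1/3}(f)$, $\mon(f)$, $1/m(f)$ or $sr(f\circ\xor)$. The next fact handles small
values of the parameters.

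\begin{fact}\label{fact:base}
If a symmetric $F$ has a change, then $wt_{1/3}(F)\ge4/3$, and each of $\mon(F)$, $1/m(F)$ and
$sr(F\circ\xor)$ is at least $2$.
\end{fact}

\begin{proof}
Restrict $F$ to a function $g$ of two variables with values $D(s-1),D(s),D(s),D(s+1)$, where $s$ is a
change. These values have product $-1$, so all four Fourier coefficients of $g$ are $\pm1/2$. Hence
$\E[gp]\le wt(p)/2$ for all $p$, which gives the bounds on weight and margin. Also $g$ is not a signed
monomial. Finally, the four values form a $2\times2$ submatrix of $g\circ\xor$, and their product would be
positive if the sign rank were one.
\end{proof}

\section{Divided differences of level averages}\label{sec:main}

This section contains the entire proof of Theorem \ref{thm:main}.

\subsection{The basic inequality}

Given $p:\{0,1\}^n\to\R$, let $P(t)$ be the average of $p$ over the level $\{x:|x|=t\}$. The
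\emph{divided difference} of $P$ on a set $T$ of levels is
\[
P[T]=\sum_{t\in T}\frac{P(t)}{\prod_{s\in T\setminus\{t\}}(t-s)} .
\]
This is the coefficient of degree $|T|-1$ in the polynomial that interpolates $P$ on $T$. In particular, it
vanishes if $P$ is constant and $|T|\ge2$.

\begin{lemma}\label{lem:key}
Let $h>0$, and let $T\subseteq[h,n-h]$ consist of $d+1$ integers of the same parity. Then
\[
|P[T]|\le wt(p)/h^{d}.
\]
\end{lemma}

\begin{proof}
We may round $h$ up to an integer, and by linearity we may assume $p=\chi_S$.

First let $T=\{t,t+2,\dots,t+2d\}$. Choose uniformly at random $h+d$ disjoint pairs of coordinates and
$t-h$ further coordinates. There is room for them because $t+2d+h\le n$. Set the further coordinates to 1
and the unchosen coordinates to 0. Next choose a random set $L$ of $d$ of the pairs, and fill each of
the other $h$ pairs independently with $01$ or $10$. For $J\subseteq L$, complete this to an input $x_J$
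by writing $11$ in the pairs of $J$ and $00$ in the pairs of $L\setminus J$. Then $|x_J|=t+2|J|$, and the
construction treats all coordinates alike. Therefore
\[
2^dd!\,P[T]=\sum_{j=0}^d(-1)^{d-j}\binom dj P(t+2j)=\E\sum_{J\subseteq L}(-1)^{d-|J|}\chi_S(x_J).
\]
Condition on the pairs and the further coordinates. Say that $S$ \emph{splits} a pair if it contains exactly one
of its two coordinates. If some pair in $L$ is not split, switching it between $00$ and $11$ does not
affect $\chi_S$, and the sum cancels. If some pair outside $L$ is split, switching it between $01$ and
$10$ negates the sum, which then has mean zero. So $L$ contributes only when it is exactly the set
of split pairs. This has probability at most $1/\binom{h+d}{d}$, and the sum is at most $2^d$ in
magnitude. Hence $|P[T]|\le h!/(h+d)!\le h^{-d}$.

For general $T$, with minimum $a$ and maximum $b$, we use the classical induction on $b-a$
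(see \cite{dB05}). If $T$ is not of the form above, add to it a missing level $y\in(a,b)$ of the same
parity, and call the result $U$. Multiply the term of $P[U]$ indexed by $t$ by the two sides of
$(b-a)(t-y)=(b-y)(t-a)+(y-a)(t-b)$, and sum over $t\in U$. This gives
\[
(b-a)P[T]=(b-y)P[U\setminus\{a\}]+(y-a)P[U\setminus\{b\}].
\]
Thus $P[T]$ is a convex combination of divided differences on sets of the same size and smaller diameter.
\end{proof}

\subsection{Approximate weight}\label{sec:approx}

\begin{proof}[Proof of Theorem \ref{thm:main}, Part 1]
Let $r=r(F)$. Fact \ref{fact:base} settles $r\le48$, so assume $d=\lfloor(r-1)/48\rfloor\ge1$. By the
minimality of $r$, there is a $t\in[r-1,n-r]$ with $D(t)\ne D(t+2)$, say $D(t)=1$. Let
$|p-F|\le1/3$, and put $A=(P(t-2)+P(t+2))/2$. Then $|P|\le4/3$, $P(t)\ge2/3$ and $A\le1/3$. Take
\[
T=\{t-2,t+2\}\cup\{t+16j:|j|\le d\}\subseteq[32d,\,n-32d].
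\]
The coefficient of $P(t+16j)$ in $P[T]$ is $\pm1/\big((256j^2-4)16^{2d}(d+j)!(d-j)!\big)$. The
coefficients of $P(t-2)$ and $P(t+2)$ are equal by symmetry, and all the coefficients sum to zero. So, with
$Z=4\cdot16^{2d}(d!)^2\le4(16d)^{2d}$,
\[
\pm Z\,P[T]=\big(P(t)-A\big)+\sum_{0<|j|\le d}\lambda_j\big(P(t+16j)-A\big),
\qquad|\lambda_j|\le\frac1{64j^2-1}.
\]
Here we used $(d!)^2\le(d+j)!(d-j)!$. Since $\sum|\lambda_j|\le\frac1{16}\sum_{j\ne0}\frac1{4j^2-1}=\frac1{16}$,
the right side is at least $\frac13-\frac1{16}\cdot\frac83=\frac16$. Lemma \ref{lem:key} now gives
\[
wt(p)\ge\frac{(32d)^{2d+2}}{6Z}\ge4^{d+1}\ge2^{r/24}.\qedhere
\]
\end{proof}

\subsection{Signed monomial complexity and margin}

Let $c\le n/2$ be a positive integer and $b\in\{0,1\}$. We say that $F$ has $\kappa$ \emph{alternations
at $(c,b)$} if $D$ changes sign $\kappa$ times along the integers of parity $b$ in $[3c/4,5c/4]$.

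\begin{lemma}\label{lem:small}
Let $n=2c$, and let $F$ have $\kappa$ alternations at $(c,b)$. Suppose that $q(x)F(x)>0$ when $|x|$ has parity
$b$, and $q(x)=0$ otherwise. Then
\[
\E|q|\le3e^{-\kappa/4}\,wt(q).
\]
\end{lemma}

\begin{proof}
Let $Q$ denote the level averages of $q$. As $q$ has constant sign on each level, $|Q(t)|$ is the average of
$|q|$ on level $t$. The levels of parity $b$ in $[3c/4,5c/4]$ form $\kappa+1$ runs of constant sign.
Given one such level $t$, form $T$ from $t$ and one level of every other run. Both numerators and denominators
in $Q[T]$ alternate in sign, so no cancellation occurs. By Lemma \ref{lem:key},
\[
\frac{|Q(t)|}{(c/2)^\kappa}\le|Q[T]|\le\frac{wt(q)}{(3c/4)^\kappa}.
\]
Thus the levels in $[3c/4,5c/4]$ contribute at most $(2/3)^\kappa wt(q)$ to $\E|q|$. By Hoeffding's
inequality the other levels have probability at most $2e^{-c/16}$, and $|q|\le wt(q)$ on them. It remains to
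note that $2/3\le e^{-1/4}$ and $\kappa\le c/4$.
\end{proof}

\begin{corollary}\label{cor:local}
If $F$ has $\kappa\ge1$ alternations at some $(c,b)$, then $\mon(F)$ and $1/m(F)$ are at least $e^{\kappa/16}$.
\end{corollary}

\begin{proof}
Fix variables to 0 until $n=2c$. Given $p$ with $pF>0$, Lemma \ref{lem:small} applies to
$q=p\cdot(1+(-1)^b\chi_{[n]})/2$. If $p$ has $M$ monomials, then $q$ has at most $2M$, and so
$wt(q)\le2M\,\E|q|$. If $p$ attains the margin, then $wt(q)\le1$ and $\E|q|\ge m(F)/2$. So
$X=\mon(F)$ and $X=1/m(F)$ both satisfy $6X\ge e^{\kappa/4}$. By Fact \ref{fact:base} we have $X\ge2$, and
hence $X^4\ge6X\ge e^{\kappa/4}$.
\end{proof}

\begin{lemma}\label{lem:scale}
Let $k=\deg_{oe}(F)\ge32$. After possibly negating all variables, $F$ has at least
$k/(56\log(2n/k))$ alternations at some $(c,b)$.
\end{lemma}

\begin{proof}
Negation sends a change $s$ to $n-s$. So we may assume that at least $k/2$ changes are at most $n/2$, and
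then at least $k/4$ of them lie in $(k/4,n/2]$. This range is covered by at most $7\log(2n/k)$ intervals of
the form $(7y/8,y]$. One interval therefore contains at least $k/(56\log(2n/k))$ of these changes, all of the same parity. Let
$c$ be the largest of them. Since $c>8$, each such change $s$ has $s\pm1\in[3c/4,5c/4]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, Parts 2 and 3]
For $k<32$ use Fact \ref{fact:base}. Otherwise combine Lemma \ref{lem:scale} with Corollary
\ref{cor:local}, noting that $e^{1/16}>2^{1/12}$ and $12\cdot56<700$.
\end{proof}

\section{Sign rank of \textsf{XOR} functions}\label{sec:sr}

We now deduce Theorem \ref{thm:upp} from the same lemmas. Two standard tools are needed.

\begin{theorem}[Forster {\cite[Theorem 4.1]{For02}}]\label{thm:forster}
Let $X\subset\R^R$ be a finite set of at least $R$ vectors, any $R$ of which are linearly independent. There is an
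invertible matrix $B$ such that $\E_{u\in X}\langle Bu/\|Bu\|,v\rangle^2=\|v\|^2/R$ for all $v\in\R^R$.
\end{theorem}

Suppose a matrix has sign rank $R$, and write its entries as $\sgn\langle u_x,v_y\rangle$ with
$u_x,v_y\in\R^R$. Perturb the $u_x$ into general position, apply $B$ to them and $(B^T)^{-1}$ to the
$v_y$, and normalize. We obtain unit vectors that give the same signs and satisfy
\begin{equation}\label{eq:forster}
\E_{x,y}|\langle u_x,v_y\rangle|\ge\E_{x,y}\langle u_x,v_y\rangle^2=1/R.
\end{equation}

Next, for $u,v:\{0,1\}^n\to\R^R$, the function $(u*v)(z)=\E_x\langle u_x,v_{x\oplus z}\rangle$ has Fourier
coefficients $\langle\widehat u(S),\widehat v(S)\rangle$. By Cauchy-Schwarz and Parseval,
\begin{equation}\label{eq:conv}
wt(u*v)\le\big(\E_x\|u_x\|^2\cdot\E_y\|v_y\|^2\big)^{1/2}.
\end{equation}

\begin{lemma}\label{lem:sr}
If $F$ has $\kappa\ge1$ alternations at some $(c,b)$, then $sr(F\circ\xor)\ge e^{\kappa/16}$.
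\end{lemma}

\begin{proof}
Again assume $n=2c$. Keep the rows $x$ of even Hamming weight and the columns $y$ whose Hamming weight
has parity $b$. Let $R$ be the sign rank of this submatrix. Take unit vectors for it as in \eqref{eq:forster},
and assign the zero vector to all other rows and columns. Then $q=u*v$ satisfies the hypothesis of
Lemma \ref{lem:small}, and $wt(q)\le1/2$ by \eqref{eq:conv}. The nonzero terms in the average defining $q(z)$ all have
sign $F(z)$, so \eqref{eq:forster} gives $\E|q|\ge1/(4R)$. Hence $6R\ge e^{\kappa/4}$, and we finish as
in Corollary \ref{cor:local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upp}]
A nonconstant $\xor$ function needs at least one bit of communication, so it suffices to prove the bounds for
$\log sr(F\circ\xor)$. Part 1 follows from Fact \ref{fact:base} and Lemmas \ref{lem:scale} and \ref{lem:sr}.

In Part 2, any $m$ consecutive integers in $[1,n-1]$ include a change. With $c=\lfloor n/2\rfloor$, there are thus
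at least $n/(4m)-O(1)$ changes in $[3c/4+1,5c/4-1]$, and at least half of them have the same parity.
Lemma \ref{lem:sr} gives $\log sr(F\circ\xor)\ge\Omega(n/m)-O(1)$. By Fact \ref{fact:base} the left side is also
at least 1, which absorbs the $O(1)$.
\end{proof}

\section{$\PP$ and $\BPP$ complexity of \textsf{XOR} functions}\label{sec:pp}

This section covers the remaining lower bounds of \cite{CM17}. We claim no novelty for its first two subsections.

\subsection{From protocols to polynomials}

\begin{lemma}[cf.\ \cite{LS09}]\label{lem:protocol}
For every $f$, we have $R_{1/3}(f\circ\xor)\ge\log wt_{1/3}(f)$ and $\PP(f\circ\xor)\ge\log(1/m(f))$.
\end{lemma}

\begin{proof}
Take a protocol with cost $c$ and advantage $\epsilon$, and let $p(z)$ be its expected output on $(x,x\oplus z)$
for uniform $x$. Then $2\epsilon\le pf\le1$. For fixed coins the output is a signed sum of at most $2^c$
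rectangles $1_A(x)1_B(y)$, and $wt(1_A*1_B)\le1$ by \eqref{eq:conv}. So $wt(p)\le2^c$, and both claims follow.
\end{proof}

For symmetric $F$ with $k=\deg_{oe}(F)\ge1$, Theorem \ref{thm:main} now yields
$R_{1/3}(F\circ\xor)=\Omega(r(F))$ and $\PP(F\circ\xor)=\Omega(k/\log(2n/k))$. These are Theorems 1.12 and 1.8
of \cite{CM17}. The first is originally due to Zhang and Shi \cite{ZS09}.

\subsection{Margin and discrepancy}

Let $\disc(G)=\min_\lambda\max_{A,B}|\E_\lambda[G(x,y)1_A(x)1_B(y)]|$, where $\lambda$ ranges over
distributions on the inputs. The following proof is that of \cite{CM17}, with \eqref{eq:conv} in place of an
eigenvalue computation.

\begin{theorem}[{\cite[Theorem 1.7]{CM17}}]
For every $f$, we have $m(f)\le m(f\circ\xor)\le4\,\disc(f\circ\xor)\le4m(f)$.
\end{theorem}

\begin{proof}
Substituting $x\oplus y$ into a polynomial preserves its weight, which gives the first inequality. By the minimax
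theorem, $m(g)=\min_\mu\max_S|\E_\mu[g\chi_S]|$ for every Boolean $g$. The second inequality follows, since a
monomial in $(x,y)$ is a signed sum of four rectangles. For the third, take the optimal $\mu$ for $f$, and let
$\lambda$ be the law of $(x,x\oplus z)$ with $x$ uniform and $z\sim\mu$. The rectangle $A\times B$ then has
discrepancy $|\E_\mu[f\cdot(1_A*1_B)]|$, which is at most $m(f)$ by \eqref{eq:conv}.
\end{proof}

\subsection{Separating $\PP^{cc}$ from $\UPP^{cc}$}

If $f$ is a halfspace, then $sr(f\circ\xor)\le n+1$, and so $\UPP(f\circ\xor)=O(\log n)$. The $\PP$ lower bound in
\cite{CM17} starts from an inapproximability theorem of Sherstov. A first moment computation can replace it.
The use of random weights is due to Sherstov \cite{She13}, who later gave explicit hard halfspaces \cite{She19}.
Following \cite{GHR92}, let
$U_n(y)=\sgn\big(\frac12+\sum_{i=1}^n\sum_{j=1}^{4n}2^iy_{ij}\big)$ for $y_{ij}\in\{-1,1\}$.

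\begin{theorem}[{\cite[Theorem 1.9]{CM17}}]
Some halfspace $f$ on $n$ variables has $\PP(f\circ\xor)=\Omega(n)$. Moreover, $\PP(U_n\circ\xor)=\Omega(n)$,
which is of the order of the square root of the input length.
\end{theorem}

\begin{proof}
Let $n$ be large, let $M=\lfloor(32/31)^{n/2}\rfloor$, and draw $w$ uniformly from $\{1,\dots,M\}^n$. For an
integer $s$, put $\phi_s(x)=1[w\cdot x=s+1]-1[w\cdot x=s-1]$. With $\theta$ uniform in $[0,2\pi]$, we have
$\phi_s(x)=\E_\theta[(e^{-i\theta}-e^{i\theta})e^{i\theta(w\cdot x-s)}]$. Also
$|1\pm e^{i\alpha}|/2\le1-\frac18\sin^2\alpha$ for all real $\alpha$. Hence, for all $s$ and $S$,
\[
|\E_x[\phi_s\chi_S]|\le I(w):=\E_\theta\Big[2|\sin\theta|\prod_{j=1}^n\big(1-\tfrac18\sin^2(\theta w_j)\big)\Big].
\]
The event $|\sin\theta|<2/M$ has probability at most $2/M$. Outside it, summing a geometric series gives
$|\E_{w_j}\cos(2\theta w_j)|\le1/(M|\sin\theta|)\le1/2$, and so $\E_{w_j}\sin^2(\theta w_j)\ge1/4$. Therefore
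$\E_wI(w)\le8/M^2+2(31/32)^n\le10/M^2$.

Fix a $w$ with $I(w)\le10/M^2$. Let $s+1$ be the most likely value of $w\cdot x$, and let
$f(x)=\sgn(2w\cdot x-2s-1)$. If $p$ attains the margin of $f$, then $p\phi_s\ge0$ everywhere, and
\[
\frac{m(f)}{nM+1}\le\E[p\phi_s]\le\frac{10}{M^2}.
\]
So $m(f)=2^{-\Omega(n)}$, and Lemma \ref{lem:protocol} gives the first claim.

For the second, write $2w\cdot x-2s-1=\sum_{j=0}^na_jz_j$, where $z_0=1$, $z_j=(-1)^{x_j}$, and the $a_j$ are integers
with $|a_j|<2^n$. Reserve two columns of $y$ for each $j$. In row $i$, put $\sgn(a_j)z_j$ in both columns if
$2^{i-1}$ occurs in the binary expansion of $|a_j|$, and put $1,-1$ otherwise. Fill all other columns with pairs
$1,-1$. Then $U_n$ becomes $\sgn(\frac12+4\sum_ja_jz_j)=f$. The substitution does not increase weights, so
$m(U_n)\le m(f)$.
\end{proof}

\end{document}
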